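\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RFM}{\mathrm{RFM}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Thick Recurrence and Cusps]{A Short Proof that Rank One Cusps Obstruct Thick Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalil proved that, in a geometrically finite hyperbolic $3$-manifold with a rank-$1$ cusp, a frame whose geodesic orbit is dense in the non-wandering set cannot have $K$-thick horocyclic return times. We give a proof in two paragraphs which uses no estimate from hyperbolic geometry. Thickness passes from a frame to the closure of its geodesic orbit, and a rank-$1$ cusp supplies a frame whose return times are bounded. The same principle determines, for an arbitrary Kleinian group, exactly when a dense frame has thick return times.
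\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of Results}

Let $M=\Gamma\backslash\HH^3$ be the quotient of hyperbolic space by a Kleinian group. If $M$ has finite volume, then every geodesic plane in $M$ is closed or dense, by work of Ratner~\cite{Ratner} and Shah~\cite{Shah}. McMullen, Mohammadi and Oh~\cite{MMO1} classified the closures of planes when the convex core of $M$ is a compact $3$-manifold with totally geodesic boundary. Their argument depends on a recurrence property of horocycles known as $K$-thickness. The main theorem of Khalil~\cite{Khalil} shows that generic horocycles lose this property once $M$ has a rank-$1$ cusp.

In this note, we give a short proof of Khalil's theorem, restated below as Theorem~\ref{thm: main}. As a by-product, we identify all limit sets for which its conclusion holds, Theorem~\ref{thm: criterion}. The further results of~\cite{Khalil}, on planes in manifolds with circle packing limit sets, are neither used nor treated here.

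\subsection{Preliminary Notions}

We identify $\partial\HH^3$ with $\CC\cup\set{\infty}$ and the oriented frame bundle of $\HH^3$ with $G=\mathrm{PSL}_2(\CC)$. Let $\Gamma<G$ be a discrete subgroup, possibly with torsion. Write $\Lambda$ for its limit set and $\Omega=\partial\HH^3-\Lambda$ for its domain of discontinuity. The frame flow and the horocycle flow on $\Gamma\backslash G$ are the right actions of
\[
A=\set{a_s: z\mapsto e^sz \mid s\in\R},\qquad U=\set{u_t: z\mapsto z+t\mid t\in\R}.
\]
The geodesic of a frame $g\in G$ has endpoints $g(0)$ and $g(\infty)$. The frames with both endpoints in $\Lambda$ form the closed $A$-invariant set
\[
\RFM=\set{[g]\in\Gamma\backslash G: g(0),g(\infty)\in\Lambda}.
\]
For $x\in\RFM$, the set of return times of its horocycle is
\[
R(x)=\set{t\in\R: xu_t\in\RFM}.
\]
Given $K>1$, a subset of $\R$ is $\mathbf{K}$\textbf{-thick} if it meets $\set{t: r\le |t|\le Kr}$ for every $r>0$. In particular, a $K$-thick set is unbounded.

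\subsection{Dynamics of Horocycles}

We can now state the theorem.

\begin{theorem}[Khalil, Theorem 1.1 in~\cite{Khalil}]\label{thm: main}
Let $\Gamma$ be a geometrically finite Kleinian group with a rank-$1$ parabolic fixed point. If $x\in\RFM$ satisfies $\overline{xA}=\RFM$, then there is no $K>1$ for which $R(x)$ is $K$-thick.
\end{theorem}

The only earlier proof we know is the one in~\cite[Section 3]{Khalil}, which constructs long gaps in $R(x)$ itself. It uses density to bring the boundary circle of $x$ near a sequence of large circles at the cusp, with control on their angles of intersection with a double horocycle. It then estimates the distance between two geodesics spanned by the intersection points~\cite[Lemma 3.2]{Khalil}. Finally, a case analysis turns this estimate into gaps which are symmetric about the origin~\cite[Lemma 3.3]{Khalil}.

We remove all three steps by changing the frame under study. If $R(x)$ were $K$-thick, then $R(y)$ would be $K$-thick for \emph{every} $y\in\RFM$. We are therefore free to test a frame whose geodesic ends at the parabolic point itself, and a suitable such frame has bounded return times. The only outside input is that parabolic points are bounded, which is part of one of the standard definitions of geometric finiteness.

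Both ingredients have precedents. The idea that thickness defines a closed $A$-invariant set of frames comes from~\cite[Section 4]{MMO2}. There a stronger form of thickness defines the sets $\mathrm{RF}_kM$, which serve to establish recurrence; see also Benoist and Oh~\cite[Section 5]{BO}. The same section of~\cite{MMO2} obtains a non-recurrent horocycle from a bending line of the convex core. The fact that a rank-$1$ cusp confines $\Lambda$ to a strip is classical, and is used in~\cite{Khalil} and in~\cite[Lemma 3.1]{KL}. The line across this strip which defines our test frame is the limit of Khalil's large circles. Our contribution is the observation that these two ingredients alone prove the theorem.

\begin{remark}
If $\Gamma$ is geometrically finite and Zariski dense, the frame flow is mixing for the Bowen--Margulis--Sullivan measure~\cite{Winter}, which is finite and has support $\RFM$. Almost every frame then has a dense $A$-orbit. We do not use this fact.
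\end{remark}

\subsection{A Criterion for Thickness}

Other choices of test frame show that rank-$1$ cusps are only one of the obstructions. For a round open disk $B\subset\partial\HH^3$, let $P_B\subset\HH^3$ be the geodesic plane with boundary $\partial B$. Call $\Lambda$ a \textbf{separated packing} if every component of $\Omega$ is a round disk and there is $\delta>0$ such that $d(P_B,P_{B'})\ge\delta$ for all distinct components $B,B'$. We allow $\Omega=\emptyset$.

\begin{theorem}\label{thm: criterion}
Let $\Gamma$ be any Kleinian group and let $x\in\RFM$ satisfy $\overline{xA}=\RFM$. Then $R(x)$ is $K$-thick for some $K>1$ if and only if $\Lambda$ is a separated packing.
\end{theorem}

The ``if'' direction is the argument of~\cite[Lemma 9.2]{MMO1}; our addition is the converse. It shows, for example, that the conclusion of Theorem~\ref{thm: main} also holds for Schottky groups and for quasifuchsian groups without cusps.

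Section~\ref{section: prelims} fixes conventions and recalls the definition of a bounded parabolic point. Theorem~\ref{thm: main} is proved in Section~\ref{section: failure}. Section~\ref{section: criterion}, which is not needed for that proof, establishes Theorem~\ref{thm: criterion}.

\section{Background and Preliminaries}\label{section: prelims}

\subsection{Parabolic Fixed Points}

Let $\sigma\in\Lambda$ be fixed by a parabolic element of $\Gamma$, and let $\Gamma_\sigma$ be its stabilizer. The parabolic elements of $\Gamma_\sigma$, together with the identity, form a subgroup of finite index isomorphic to $\Z$ or $\Z^2$. Accordingly, $\sigma$ has \textbf{rank} $1$ or $2$. The point $\sigma$ is \textbf{bounded} if $\Lambda-\set{\sigma}$ is covered by the $\Gamma_\sigma$-translates of one of its compact subsets. Enlarging the compact set, we may replace $\Gamma_\sigma$ here by any subgroup of finite index.

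A Kleinian group is \textbf{geometrically finite} exactly when each of its limit points is radial or bounded parabolic. In such a group, every parabolic fixed point is bounded. See~\cite{BM,Bowditch} for the equivalence with the other usual definitions.

\subsection{Return Times in Coordinates}

For $h\in G$, the map $\Gamma g\mapsto (h\Gamma h^{-1})hg$ is a homeomorphism which commutes with the right action of $G$ and matches the sets $\RFM$ of the two groups. We may thus choose any M\"obius coordinate on $\partial\HH^3$. If $0,\infty\in\Lambda$ in the chosen coordinate, then the identity frame $[e]$ lies in $\RFM$. Since $u_t(0)=t$ and $u_t(\infty)=\infty$, we then have
\begin{equation}\label{eqn: slice}
R([e])=\Lambda\cap\R.
\end{equation}

\section{Failure of Thick Recurrence}\label{section: failure}

This section contains the proof of Theorem~\ref{thm: main}. We begin with a lemma valid for every Kleinian group.

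\subsection{Thickness and Orbit Closures}

\begin{lemma}\label{lemma: closure}
Let $x\in\RFM$. If $R(x)$ is $K$-thick, then so is $R(y)$ for every $y\in\overline{xA}$.
\end{lemma}

\begin{proof}
Let $Q=\set{u_t:1\le|t|\le K}$, so that $Q=Q^{-1}$. Since $a_su_t=u_{e^st}a_s$ and $\RFM$ is $A$-invariant, a frame $y\in\RFM$ has a return time with absolute value in $[e^s,Ke^s]$ if and only if $ya_s\in\RFM\cdot Q$. Hence
\[
R(y)\text{ is $K$-thick}\iff yA\subset\RFM\cdot Q.
\]
The set $\RFM\cdot Q$ is closed, because $\RFM$ is closed and $Q$ is compact. If it contains $xA$, it therefore contains $\overline{xA}$, and so it contains $yA$ for each $y\in\overline{xA}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

By Lemma~\ref{lemma: closure}, it suffices to find one $y\in\RFM$ with $R(y)$ bounded. Let $\sigma$ be a rank-$1$ parabolic fixed point. As $\RFM\neq\emptyset$, there is a second limit point $\lambda$. Choose coordinates in which $\sigma=\infty$, $\lambda=0$, and the translations in $\Gamma_\sigma$ are generated by $z\mapsto z+i$. Since $\sigma$ is bounded, there is a compact set $F\subset\CC$ with
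\[
\Lambda-\set{\infty}\subset F+i\Z.
\]
Thus $\operatorname{Re}z$ is bounded on $\Lambda-\set{\infty}$. The frame $y=[e]$ lies in $\RFM$, and by~\eqref{eqn: slice} the set $R(y)=\Lambda\cap\R$ is bounded. \qed

\begin{remark}
The proof applies to any Kleinian group with one bounded rank-$1$ parabolic point, whether or not it is finitely generated. It also requires only that $\overline{xA}$ contain the single frame $y$.
\end{remark}

\section{Thick Recurrence and Separated Packings}\label{section: criterion}

In this section, we prove Theorem~\ref{thm: criterion}. We use the following standard formula. For $0<a<b$, let $d$ be the distance between the geodesic joining $0$ to $\infty$ and the geodesic joining $a$ to $b$. Then
\begin{equation}\label{eqn: distance}
\cosh d=\frac{b+a}{b-a}.
\end{equation}
The same $d$ is the distance between the plane over $i\R$ and the plane over the circle with diameter $[a,b]$. Define $\delta_K>0$ by $\cosh\delta_K=(K+1)/(K-1)$, and note that $\delta_K\to0$ as $K\to\infty$.

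\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Suppose first that $R(x)$ is $K$-thick. Lemma~\ref{lemma: closure} and~\eqref{eqn: slice} give:
\begin{equation}\label{eqn: all slices}
\Lambda\cap\R\text{ is $K$-thick in every coordinate in which }0,\infty\in\Lambda.
\end{equation}

\subsubsection*{\textbf{Claim 1}} Every component $B$ of $\Omega$ is a round disk.

Send a point of $B$ to $\infty$, so that $\Lambda$ is a compact subset of $\CC$ with at least two points. Take a closed Euclidean disk of least radius containing $\Lambda$. Its boundary meets $\Lambda$ at least twice, since otherwise we could move the center slightly and decrease the radius. Its complement in the sphere is thus a round disk $D\subset B$ with $|\partial D\cap\Lambda|\ge2$.

Suppose that $\partial D\not\subset\Lambda$. A component of $\partial D-\Lambda$ is then an open arc with two distinct endpoints in $\Lambda$. Choose new coordinates in which $D$ is the upper half plane and this arc is $(0,\infty)$. The compact segment $[1,K]$ lies in the open set $\Omega$, so $e^{-i\varepsilon}[1,K]\subset\Omega$ for small $\varepsilon>0$. The opposite segment $e^{-i\varepsilon}[-K,-1]$ lies in $D\subset\Omega$. After the rotation $z\mapsto e^{i\varepsilon}z$, this contradicts~\eqref{eqn: all slices}. Hence $\partial D\subset\Lambda$, and $B=D$ because $B$ is connected.

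\subsubsection*{\textbf{Claim 2}} Distinct components $B,B'$ of $\Omega$ satisfy $d(P_B,P_{B'})\ge\delta_K$.

Choose coordinates in which $B=\set{\operatorname{Re}z<0}$. After a vertical translation, $B'$ is symmetric about $\R$ and meets it in an interval $(a,b)$ with $0\le a<b\le\infty$. Now $0,\infty\in\partial B\subset\Lambda$, and $\Lambda$ misses $(-\infty,0)\cup(a,b)$. By~\eqref{eqn: all slices}, no interval $[r,Kr]$ fits inside $(a,b)$. Therefore $0<a<b\le Ka$, and the claim follows from~\eqref{eqn: distance}.

\medskip
The two claims show that $\Lambda$ is a separated packing. For the converse, we follow~\cite[Lemma 9.2]{MMO1}. Let $\Lambda$ be a separated packing with constant $\delta$, and take $K$ so large that $2\delta_K<\delta$. Choose coordinates in which $x=[e]$, so that $0,\infty\in\Lambda$.

If $R(x)$ is not $K$-thick, there are $r>0$ and components $B,B'$ of $\Omega$ with $[r,Kr]\subset B$ and $[-Kr,-r]\subset B'$. These components are convex subsets of $\CC$, being round disks which omit $\infty$. They also omit $0$, so they are distinct. The geodesic joining $r$ to $Kr$ and the geodesic joining $-r$ to $-Kr$ thus lie in the disjoint open half spaces over $B$ and $B'$, and any path between them crosses both $P_B$ and $P_{B'}$. By~\eqref{eqn: distance} and symmetry, both geodesics pass within $\delta_K$ of the same point of the geodesic joining $0$ to $\infty$. Hence $d(P_B,P_{B'})\le2\delta_K<\delta$, a contradiction.
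\end{proof}

\end{document}
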